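\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Ao}{A^{\mathrm{out}}}
\newcommand{\Ai}{A^{\mathrm{in}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sech}{\operatorname{sech}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{Validity and gradient structure of first order semi-strong interaction in reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In first order semi-strong interaction, the shape and velocity of an interface are determined together by a fully coupled inner problem. The resulting law of motion has been derived under the assumption that slowly moving solutions exist, and its gradient-like nature rests on a numerically checked sign condition. Here the law is proven, with an error estimate, for any number of components and of pulses or fronts whose limiting problems are linearly stable. For the Gray-Scott and Schnakenberg models, the existence of travelling inner solutions, the sign condition and stability are proven on an explicit range of slopes that does not shrink in the singular limit. In this range the reduced dynamics is a gradient flow that converges to equal spacing, and it describes the pulse distances of the full system for all time.
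\end{abstract}

\section{Introduction}
We study slowly moving pulses and fronts in reaction-diffusion systems of the form
\begin{equation}\label{e:rds}
\begin{aligned}
\partial_t U &= D_u\partial_{xx}U+H(U,V)+\eps^{-1}f(U,U/\eps,V),\\
\partial_t V &= \eps^2D_v\partial_{xx}V+g(U,U/\eps,V).
\end{aligned}
\end{equation}
The unknowns $U\in\R^n$ and $V\in\R^m$ are defined on a circle of length $L$, the diffusion matrices are positive and diagonal, and $f,g$ are affine in their second argument. For $0<\eps\ll1$ the $V$-components form interfaces of width $\eps$ at points $r_1,\ldots,r_N$, where $U$ vanishes to leading order.

Rademacher \cite{Rad} identified such systems as a standard form for \emph{first order semi-strong interaction}, in which an interface travels a distance comparable to its width in unit time. He derived the law of motion
\begin{equation}\label{e:law}
\frac{\rmd}{\rmd\tau}r_j=c_j(r)=C(P_j^-,P_j^+),\qquad \tau=\eps t,
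\end{equation}
where $P_j^\pm$ are the slopes of $U$ on the two sides of $r_j$, and he showed that pulse motion is gradient-like for $n=1$. Both results are conditional. The first assumes a family of slowly moving solutions of the PDE \cite[Hypothesis 1]{Rad}. The second assumes that $C$ has the sign of $P^-+P^+$ \cite[Hypothesis 2(3)]{Rad}. This was checked numerically, and the lack of any analytical result on solutions with $C\neq0$ was pointed out there.

\medskip
This paper addresses both assumptions. First, we prove \eqref{e:law} with error $\calO(\eps)$ for an open set of initial data, under conditions on the $\eps$-independent limiting problems alone (Theorem~\ref{t:valid}). Second, for the Gray-Scott and Schnakenberg models we construct $C$ for $-\frac12\le P^-\le0\le P^+\le\frac12$, prove that
\[
\frac1{12}\le\frac{C(P^-,P^+)}{(P^+)^2-(P^-)^2}\le\frac14,
\]
and show that the pulses are stable (Theorem~\ref{t:core}). No computer assistance is used. Third, we combine these results into an unconditional description of $N$-pulse solutions of these models for all $t\ge0$ (Theorem~\ref{t:global}).

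\subsection{Relation to literature and models}
Semi-strong laws of motion have been justified by renormalisation methods for two pulses in a regularised Gierer-Meinhardt model \cite{DKP}, for fronts in a three-component system \cite{HDKP}, and for $N$ pulses in a weakly damped family of two-component systems \cite{BDKP}. These are the closest rigorous results. In all of them the long range components act as constants in the leading order equation for the interface. Its profile is then an explicit standing solution of a scalar equation, and its velocity is a small correction. Neither property holds for \eqref{e:rds}.

For Gray-Scott type models in such a regime, explicit laws of motion are derived asymptotically in \cite{DEK,CW,BD}, and the tendency to regular spacing is analysed in \cite{BD}. In our scaling these laws correspond to $P^\pm\to0$. The coupled inner problem, known as the core problem, goes back to \cite{Rey}. Its even standing solutions are computed in \cite{Rey,MO,KWW} and constructed in \cite{DKPel}. The relevant branch is found numerically to fold at $P^+=-P^-\approx1.35$, where pulses split. Moving solutions are computed in \cite{Rad}.

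We borrow two general ideas. Estimating a projected linear problem by barriers, compactness and a Liouville property is common in gluing constructions; see, e.g., \cite{dPG}. Excluding complex eigenvalues by a quadratic form goes back to Wei's treatment of nonlocal eigenvalue problems \cite{Wei}, which covers the limit $P^\pm\to0$.

\medskip
After an example in \S\ref{s:ex}, the results are stated in \S\ref{s:main}. The law of motion is justified in \S\ref{s:valid}. The core problem is solved in \S\ref{s:core}, its stability is shown in \S\ref{s:stab}, and the long time dynamics is treated in \S\ref{s:grad}.

\section{Basic example}\label{s:ex}
For fixed $\alpha>0$ and $\mu\ge0$ consider
\begin{equation}\label{e:gs}
\begin{aligned}
\partial_tU&=\partial_{xx}U+\alpha-\mu U-\eps^{-2}UV^2,\\
\partial_tV&=\eps^2\partial_{xx}V-V+\eps^{-1}UV^2.
\end{aligned}
\end{equation}
This is the Gray-Scott model for $\mu>0$ and the Schnakenberg model for $\mu=0$, with the activator multiplied by $\eps$ so that pulses are bounded. It has the form \eqref{e:rds} with $f(U,u,v)=-uv^2$ and $g(U,u,v)=uv^2-v$.

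Between pulses $V$ is negligible, and $\partial_{xx}U+\alpha-\mu U=0$ holds with $U(r_j)=0$. In terms of the distances $d_j=r_{j+1}-r_j$ this gives
\begin{equation}\label{e:slopes}
P_j^+=P(d_j),\qquad P_j^-=-P(d_{j-1}),\qquad P(d)=\frac{\alpha}{\sqrt\mu}\tanh\frac{\sqrt\mu\,d}{2},
\end{equation}
where $P(d)=\alpha d/2$ for $\mu=0$. Near a pulse we set $\xi=(x-r_j)/\eps$, $U=\eps u$, $V=v$ and obtain the core problem
\begin{equation}\label{e:core}
u''=uv^2,\qquad v''+cv'-v+uv^2=0,\qquad u'(\pm\infty)=P^\pm,\quad v(\pm\infty)=0.
\end{equation}
It does not contain $\eps$, and the velocity $c=C(P^-,P^+)$ is one of its unknowns.

\section{Main results}\label{s:main}
We begin with the assumptions on the general system. Indices are taken modulo $N$, with $r_{N+1}=r_1+L$, and $\langle\cdot,\cdot\rangle$ is the $L^2$-product on the small spatial scale.

\begin{Hypothesis}\label{h:main}
The functions $H$, $f=f^{\rm s}(U,V)+f^{\rm f}(U,V)u$ and $g=g^{\rm s}(U,V)+g^{\rm f}(U,V)u$ are smooth. There are states $V_j^*\in\R^m$ at which, for all $U$, the functions $f^{\rm s},g^{\rm s}$ vanish, $f^{\rm f},g^{\rm f}$ vanish together with their first derivatives, and $\Lambda_j(U):=-\partial_Vg^{\rm s}(U,V_j^*)$ is diagonal with positive entries.

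For $r$ in an open set $\Omega\subset\{r_1<\ldots<r_{N+1}\}$ there are solutions of the outer problems
\[
D_u\partial_{xx}U^0+H(U^0,V_j^*)=0\ \text{ in }(r_j,r_{j+1}),\qquad U^0(r_j)=U^0(r_{j+1})=0,
\]
and, with $P_j^\pm=\partial_xU^0(r_j\pm)$, solutions with non-constant $v_j$ of the inner problems
\begin{gather*}
D_uu_j''+f(0,u_j,v_j)=0,\qquad D_vv_j''+c_jv_j'+g(0,u_j,v_j)=0,\\
u_j'(\pm\infty)=P_j^\pm,\qquad v_j(-\infty)=V_{j-1}^*,\qquad v_j(\infty)=V_j^*.
\end{gather*}
These solutions are $C^1$ in $r$. Locally uniformly in $r$ and for $\pm\xi\ge0$, the function $u_j-P_j^\pm\xi$ and its $r$-derivative are bounded, while $v_j-v_j(\pm\infty)$, $v_j'$ and their $r$-derivatives decay exponentially.
\end{Hypothesis}

In the terminology of \cite{Rad} this is the quadratic case without the source term $E$. The $j$-th interface is a pulse if $V_{j-1}^*=V_j^*$ and a front otherwise. Note that the hypothesis concerns ordinary differential equations only.

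\begin{Definition}\label{d:stable}
A configuration $r\in\Omega$ is called stable if the following hold for each $j$, with the derivatives of $f,g$ evaluated at $(0,u_j,v_j)$.
\begin{enumerate}
\item[(S1)] The Dirichlet spectrum of $D_u\partial_{xx}+H_U(U^0,V_j^*)$ on $(r_j,r_{j+1})$ lies in $\{\mathrm{Re}\,\lambda<0\}$.
\item[(S2)] For $\mathrm{Re}\,\lambda\ge0$ and $s\in\mathbb C$ the problem
\[
D_u\psi''+f_u\psi+f_v\phi=0,\quad \lambda\phi=D_v\phi''+c_j\phi'+g_u\psi+g_v\phi+sv_j',\quad\langle\phi,v_j'\rangle=0
\]
has no solution with bounded $\psi$ and exponentially decaying $\phi\ne0$.
\item[(S3)] The only bounded solution of $\partial_t\psi=D_u\psi''+f_u\psi$ for $\xi\in\R$, $t\le0$ is zero.
\end{enumerate}
\end{Definition}

Condition (S2) is spectral stability of the interface modulo translation. Condition (S3) concerns the fast relaxation of $U$ within the interface.

\subsection{Laws of motion}
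Let $y=x/\eps$, $y_j=r_j/\eps$ and $\xi_j=y-y_j$. Let $\chi_j=\chi(x-r_j)$, where $\chi$ is a fixed smooth even cut-off that equals one near zero and is so narrow that the $\chi_j$ have disjoint supports. With $V^*=V_j^*$ on $(r_j,r_{j+1})$ and the sign $\pm$ that of $\xi_j$, we approximate $(U/\eps,V)$ by
\begin{equation}\label{e:ansatz}
u^r=\eps^{-1}U^0+\sum_j\chi_j\big(u_j(\xi_j)-P_j^\pm\xi_j\big),\qquad
v^r=V^*+\sum_j\chi_j\big(v_j(\xi_j)-V^*\big).
\end{equation}
Both functions are $C^1$ across the interfaces. Let $\rho(y)$ be the distance from $y$ to the nearest $y_j$. For $\theta>0$ we set
\[
\varpi=\eps+e^{-\theta\rho},\qquad\|(\psi,\phi)\|_r=\sup\frac{|\psi|}{1+\rho}+\sup\frac{|\phi|}{\varpi}.
\]

\begin{theorem}\label{t:valid}
Assume Hypothesis~\ref{h:main}, let all $r\in\Omega$ be stable, and let $\Omega_0\subset\Omega$ be compact. There are $\theta,\eta,\delta_0,\eps_0,C_0>0$ with the following property. Let $\eps<\eps_0$ and $r^0\in\Omega_0$, and take continuous initial data with
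\[
\delta:=\|(U/\eps-u^{r^0},V-v^{r^0})\|_{r^0}\le\delta_0.
\]
Then there is a $C^1$ path $r(t)$ with $|r(0)-r^0|\le C_0\eps\delta$ such that, as long as $\mathrm{dist}(r(t),\Omega_0)\le\delta_0$, the solution of \eqref{e:rds} exists and
\begin{equation}\label{e:est}
\|(U/\eps-u^{r(t)},V-v^{r(t)})\|_{r(t)}+\max_j\Big|\frac1\eps\frac{\rmd r_j}{\rmd t}-c_j(r(t))\Big|\le C_0(\delta e^{-\eta t}+\eps).
\end{equation}
In particular, if the solution $r^0(\tau)$ of \eqref{e:law} starting at $r^0$ stays in $\Omega_0$ for $\tau\le T$, then $r(t)=r^0(\eps t)+\calO(\eps)$ for $t\le T/\eps$.
\end{theorem}

\subsection{The Gray-Scott and Schnakenberg models}
Let $\Pi=\big([-\frac12,0]\times[0,\frac12]\big)\setminus\{(0,0)\}$. A positive function is called unimodal if its only critical point is a maximum.

\begin{theorem}\label{t:core}
For $(P^-,P^+)\in\Pi$ problem \eqref{e:core} has, up to translation, exactly one solution $(u,v,c)$ with $v$ positive, unimodal and, away from its maximum,
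\begin{equation}\label{e:class}
e^{-1/6}\le\frac{(v')^2}{v^2(1-v/\max v)}\le e^{1/6}.
\end{equation}
This solution has the following properties.
\begin{enumerate}
\item The velocity $c=C(P^-,P^+)$ is analytic, and
\[
\tfrac16(P^+-P^-)\le(\partial_{P^-}+\partial_{P^+})C\le\tfrac12(P^+-P^-).
\]
\item $C=\nu\cdot\big((P^+)^2-(P^-)^2\big)$ with an analytic function $\nu:\Pi\to[\frac1{12},\frac14]$. In particular, $C$ has the sign of $P^-+P^+$.
\item The bounds in Hypothesis~\ref{h:main} hold with $P^\pm$ as parameters, and (S2), (S3) hold.
\end{enumerate}
\end{theorem}

The proof shows that $v/\max v\to\sech^2(\xi/2)$ as $P^\pm\to0$, so these pulses lie on the primary branch. Items 1 and 2 prove on $\Pi$ the two inequalities for $C$ that were found numerically in \cite[\S7.1]{Rad}.

\begin{theorem}\label{t:global}
Consider \eqref{e:gs} and any configuration $r^0$ of $N$ pulses with $P(d_j)<\frac12$ for all $j$.
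\begin{enumerate}
\item The law of motion \eqref{e:law} is the gradient flow
\[
\frac{\rmd}{\rmd\tau}r_j=-\nu(P_j^-,P_j^+)\,\partial_{r_j}\mathcal E,\qquad\mathcal E(r)=\sum_j\int_0^{d_j}P(s)^2\,\rmd s.
\]
Its solution is global, and its distances $d_j^0(\tau)$ converge exponentially to $L/N$.
\item There are $\delta_0,\eps_0>0$ such that, for initial data as in Theorem~\ref{t:valid}, the estimate \eqref{e:est} holds for all $t\ge0$, and
\[
\sup_{t\ge0}|d_j(t)-d_j^0(\eps t)|=\calO(\eps).
\]
\end{enumerate}
\end{theorem}

\begin{Remark}
For $\alpha\le\sqrt\mu/2$ every configuration is admissible in Theorem~\ref{t:global}. Neumann conditions on $[0,L]$ are included by even reflection, with boundary distances $2r_1$ and $2(L-r_N)$. In that case the distances determine the positions, which therefore end up within $\calO(\eps)$ of $(j-\frac12)L/N$.
\end{Remark}

\begin{Remark}
The bound $\frac12$ is not sharp and does not reach the numerically observed fold. For larger slopes the sign condition and (S2) remain unproven. Theorem~\ref{t:valid} has no restriction on slopes or velocities, and applies to any stable part of the branch.
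\end{Remark}

\section{Validity of the first order law of motion}\label{s:valid}
In this section we prove Theorem~\ref{t:valid}. Fix a compact neighbourhood $\Omega_1\subset\Omega$ of $\Omega_0$. The symbols $\lesssim$ and $\calO$ involve constants that are independent of $\eps$, of time and of $r\in\Omega_1$.

Let $\Lambda=\Lambda_j(\eps u^r)$ on $(y_j,y_{j+1})$, and let $\Lambda_0>0$ be a lower bound for its diagonal entries. We choose $\theta$ so small that the decay rate in Hypothesis~\ref{h:main} exceeds $3\theta$ and
\begin{equation}\label{e:theta}
|D_v|\theta^2+(|c_j|+1)\theta\le\Lambda_0/2.
\end{equation}

\subsection{Equations for the remainder}
For $u=U/\eps$ and $v=V$, system \eqref{e:rds} reads
\[
\eps^2\partial_tu=D_u\partial_{yy}u+\eps H(\eps u,v)+f(\eps u,u,v),\qquad\partial_tv=D_v\partial_{yy}v+g(\eps u,u,v).
\]
Put $Z_j=\chi_jv_j'(\xi_j)$. We write $(u,v)=(u^r+\psi,v^r+\phi)$ and determine $r$ by
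\begin{equation}\label{e:orth}
\langle\phi,Z_j\rangle=0,\qquad j=1,\ldots,N.
\end{equation}
We have $\partial_{y_j}u^r=\calO(1)$ and $\partial_{y_j}v^r=-Z_j+\calO(\eps e^{-\theta\rho})$. Hence the Jacobian of \eqref{e:orth} with respect to $(y_j)$ is $\mathrm{diag}(\|v_j'\|_2^2)+\calO(\eps+\sup|\phi|)$. The implicit function theorem gives $r(0)=r^0+\calO(\eps\delta)$ with $\|(\psi,\phi)(0)\|\lesssim\delta$. It also gives a $C^1$ path $r(t)$ for as long as the remainder is small.

Define $s_j$ by $\dot y_j=c_j(r)+s_j$. Then
\begin{equation}\label{e:lin}
\begin{aligned}
\eps^2\partial_t\psi&=D_u\partial_{yy}\psi+\eps^2H_U\psi+A_{11}\psi+A_{12}\phi+h_1,\\
\partial_t\phi&=D_v\partial_{yy}\phi-\Lambda\phi+A_{21}\psi+A_{22}\phi+\textstyle\sum_js_jZ_j+h_2,
\end{aligned}
\end{equation}
where $h=(h_1,h_2)$ contains the residual and the nonlinear terms. The coefficients are evaluated at $(\eps u^r,u^r,v^r)$ and given by
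\[
A_{11}=f_u+\eps f_U,\quad A_{12}=f_v+\eps H_V,\quad A_{21}=g_u+\eps g_U,\quad A_{22}=g_v+\Lambda.
\]
Since $|u^r|\lesssim1+\rho$ and $|v^r-V^*|\lesssim e^{-3\theta\rho}$, Hypothesis~\ref{h:main} yields
\begin{equation}\label{e:coeff}
|A_{11}|+|A_{21}|+|A_{22}|+|Z_j|\lesssim e^{-2\theta\rho},\qquad|A_{12}|+|H_U|\lesssim1.
\end{equation}
We claim that for $|s|\le1$ and $\|(\psi,\phi)\|\le1$,
\begin{equation}\label{e:h}
|h|\lesssim\big(\eps+\|(\psi,\phi)\|^2\big)\varpi.
\end{equation}

Consider the residual first. We have $\eps^2\partial_tu^r=\calO(\eps^2)$ and
\[
D_u\partial_{yy}u^r=-\eps H(U^0,V^*)-\textstyle\sum_j\chi_jf(0,u_j,v_j)+\calO(\eps^2).
\]
Here $H(U^0,V^*)$ differs from $H(\eps u^r,v^r)$ by $\calO(\varpi)$. Where $\chi_j=1$ we have $v^r=v_j$ and $u^r-u_j=\calO(\eps\rho^2)$. There the values of $f$ and $g$ at $(\eps u^r,u^r,v^r)$ and at $(0,u_j,v_j)$ differ by $\calO(\eps e^{-\theta\rho})$. Elsewhere $\rho\gtrsim1/\eps$, and these values are themselves of that size. Finally, $\partial_tv^r=-\sum_j(c_j+s_j)Z_j+\calO(\eps e^{-\theta\rho})$, and the terms $c_jZ_j$ cancel by the inner equation. Thus the residual is $\calO(\eps\varpi)$.

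Next, $|v-V^*|\lesssim\varpi$ on the segment from the approximation to the solution. Since $f,g$ are affine in $u$ and vanish at $V^*$ as in Hypothesis~\ref{h:main}, the nonlinear terms are bounded by a multiple of
\[
\eps\varpi^2|\psi|^2+\varpi|\psi||\phi|+(1+\rho)|\phi|^2.
\]
Now \eqref{e:h} follows, because $\rho\le L/\eps$ implies $(1+\rho)\varpi\lesssim1$.

\subsection{A uniform linear estimate}
We now regard \eqref{e:orth}, \eqref{e:lin} as a linear problem for $(\psi,\phi,s)$ along a given path.

\begin{lemma}\label{l:lin}
There is $\delta_1>0$ such that for all small $\eps$, all $T>0$ and all $C^1$ paths $r:[0,T]\to\Omega_1$ with $|\dot y_j-c_j(r)|\le\delta_1$, solutions of \eqref{e:orth}, \eqref{e:lin} satisfy
\[
\sup_{[0,T]}\big(\|(\psi,\phi)\|+|s|\big)\lesssim\|(\psi,\phi)(0)\|+\sup|h|/\varpi.
\]
\end{lemma}

\begin{proof}
With suprema over space and time, let
\[
B_o=\sup\eps|\psi|,\qquad B_u=\sup e^{-\theta\rho}|\psi|,\qquad B_v=\sup e^{-\theta\rho}|\phi|.
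\]
Differentiating \eqref{e:orth} and moving the $y$-derivatives onto $Z_j$ gives
\begin{equation}\label{e:s}
|s|\lesssim B_u+B_v+\sup|h|/\varpi.
\end{equation}
Hence, if the lemma fails, there is a sequence of solutions with $\eps,\delta_1\to0$ and $\sup\|(\psi,\phi)\|=1$, along which $\|(\psi,\phi)(0)\|$ and $\sup|h|/\varpi$ tend to zero.

\emph{Barriers.} Sum the functions $e^{-\theta|y-y_j|}$ over all interfaces and their periodic copies. The sum is comparable to $e^{-\theta\rho}$, and its corners are concave. By \eqref{e:theta}, each component of $\partial_t-D_v\partial_{yy}+\Lambda$ maps it to at least $\Lambda_0/2$ times itself. The same is true for positive constants. We treat all other terms in the $\phi$-equation as sources. The scalar comparison principle, \eqref{e:coeff} and \eqref{e:s} then give
\begin{equation}\label{e:barphi}
|\phi|\lesssim(B_u+B_v)e^{-\theta\rho}+o(1)\varpi.
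\end{equation}
On $(y_j,y_{j+1})$ consider the functions
\[
3-e^{-\theta(y-y_j)}-e^{-\theta(y_{j+1}-y)},\qquad\eps(y-y_j)(y_{j+1}-y),
\]
which are comparable to $1$ and to $\rho$. For small $\eps$, their images under each component of $\eps^2\partial_t-D_u\partial_{yy}$ are bounded below by positive multiples of $e^{-\theta\rho}$ and of $\eps$, respectively. At the end points $|\psi|\le B_u$. By \eqref{e:barphi}, the sources in the $\psi$-equation are $\lesssim(B_u+B_v)e^{-\theta\rho}+\eps B_o+o(1)\varpi$. Therefore
\begin{equation}\label{e:barpsi}
|\psi|\lesssim B_u+B_v+\big(B_o+o(1)\big)(1+\rho).
\end{equation}

It follows that $1\lesssim B_o+B_u+B_v+o(1)$. We obtain a contradiction by showing, in this order, that $B_o$, $B_v$ and $B_u$ tend to zero.

In each step we suppose otherwise, choose points where half of the supremum is exceeded, shift their time to zero and pass to a subsequence. Since $\dot r=\calO(\eps)$, the path converges locally uniformly to a constant, stable configuration. The function under consideration converges locally uniformly by interior parabolic estimates. If the initial time stays at finite distance, then the contribution of the initial data tends to zero and the rest is equicontinuous up to that time. The limit then starts from zero, and we extend it by zero. In all cases we obtain a nonzero solution for all $t\le0$.

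\emph{Outer limit.} The function $\Psi=\eps\psi$ is bounded by $\eps$ plus the distance of $x$ to the interfaces, so the chosen points stay away from these. It solves
\[
\partial_t\Psi=D_u\partial_{xx}\Psi+H_U\Psi+\eps^{-1}(A_{11}\psi+A_{12}\phi+h_1).
\]
By \eqref{e:coeff} and \eqref{e:barphi}, the last term tends to zero away from the interfaces. The limit is a bounded solution of an outer Dirichlet problem for $t\le0$, and so vanishes by (S1). Thus $B_o\to0$. By \eqref{e:barpsi}, all limits of $\psi$ in the variables $\xi_j$ are now \emph{bounded} on $\R$.

\emph{Slow inner limit.} For $B_v$ the chosen points have bounded $\xi_j$ for some $j$. In this variable $\phi$ converges locally uniformly, while $\psi$ and $s_j$ converge locally weak-$*$. The terms with factor $\eps^2$ tend to zero as distributions. The limit has bounded $\psi$, satisfies $|\phi|\le e^{-\theta|\xi|}$, and solves the problem in (S2) with $\lambda\phi$ replaced by $\partial_t\phi$.

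To see that it vanishes, we work in $\mathcal H=L^2(\cosh(\theta\xi)\rmd\xi)$. Since $f_u$ decays exponentially, for $\phi\in\mathcal H$ the solutions of $D_u\psi''+f_u\psi=-f_v\phi$ that are bounded on a given half line form an affine space of dimension $n$. The spaces for the two half lines are transverse, because (S3) excludes bounded homogeneous solutions. Hence there is a unique bounded solution $\psi=S\phi$. The map $S:\mathcal H\to W^{1,\infty}$ is bounded, so $g_uS$ is compact on $\mathcal H$.

The constraint determines $s_j$ as a bounded linear functional of $\phi$. We thus have $\partial_t\phi=\mathcal A\phi$ on $\{\langle\phi,v_j'\rangle=0\}$ with a sectorial operator $\mathcal A$. Its essential spectrum is governed by the operators $D_v\partial_{\xi\xi}+c_j\partial_\xi-\Lambda$ at $\xi=\pm\infty$, and lies in the open left half plane by \eqref{e:theta}. So do its eigenvalues, by (S2). Therefore $e^{t\mathcal A}$ decays exponentially, and a solution that is bounded for $t\le0$ vanishes. Thus $B_v\to0$.

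\emph{Fast inner limit.} For $B_u$ the chosen points again have bounded $\xi_j$, and we use the time $t/\eps^2$. Since $B_v\to0$, the term $A_{12}\phi$ tends to zero locally uniformly. The limit of $\psi$ is a bounded solution of the equation in (S3), and so vanishes. Thus $B_u\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:valid}}
Differentiating \eqref{e:orth} at $t=0$ gives $|s(0)|\lesssim(\delta+\eps)(1+|s(0)|)$, so $s(0)$ is small. Fix a small $\delta_2\le\delta_1$, and consider an interval $[0,T]$ on which $r\in\Omega_1$ and $\|(\psi,\phi)\|+|s|\le\delta_2$. Let
\[
\gamma(t)=\delta e^{-\eta t}+\eps,\qquad B=\sup_{[0,T]}\big(\|(\psi,\phi)\|+|s|\big)/\gamma.
\]
The triple $(\psi,\phi,s)/\gamma$ solves \eqref{e:lin} with $h$ replaced by $h/\gamma-(\dot\gamma/\gamma^2)(\eps^2\psi,\phi)$. We have $|\dot\gamma|\le\eta\gamma$ and $\eps^2(1+\rho)\lesssim\varpi$. So Lemma~\ref{l:lin} and \eqref{e:h} give
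\[
B\lesssim1+(\delta_2+\eta)B.
\]
For small $\delta_2$ and $\eta$ this yields $B\le C_0$, independently of $T$.

If $C_0(\delta_0+\eps_0)<\delta_2$, the threshold $\delta_2$ is never reached. The solution stays bounded and therefore continues, and \eqref{e:est} holds until $r$ leaves $\Omega_1$. We decrease $\delta_0$ so that $\Omega_1$ contains the $2\delta_0$-neighbourhood of $\Omega_0$. The last claim follows from Gronwall's inequality, since $\int_0^T\gamma(\tau/\eps)\rmd\tau=\calO(\eps)$.\qed

\section{Travelling solutions of the core problem}\label{s:core}
In this section we prove Theorem~\ref{t:core} except for (S2) and (S3). The idea is to use the height of the pulse as independent variable, which turns \eqref{e:core} into a contraction on a compact interval. Let
\[
Q=\tfrac12(P^+-P^-),\qquad\bar P=\tfrac12(P^++P^-),\qquad R=Q|\bar P|.
\]
On $\Pi$ we have $|\bar P|\le Q\le\frac12-|\bar P|$. Hence $R\le Q^2$ and
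\begin{equation}\label{e:quad}
k_1Q^2+k_2R\le\frac{k_2^2}{16(k_2-k_1)}\qquad\text{for }0\le k_1<k_2.
\end{equation}
All decimal bounds below are rounded in the safe direction. Integrals in $z$ without limits are over $(-1,1)$.

\subsection{A fixed point equation}
We write a unimodal pulse with maximum $M$ at $\xi=0$ as
\begin{equation}\label{e:param}
v=Mw,\qquad w=1-z^2,\qquad\frac{\rmd z}{\rmd\xi}=\tfrac12a(z)w,\qquad z(0)=0.
\end{equation}
Then $\sigma:=-v'/v=az$, and the quotient in \eqref{e:class} is $a^2$. For a solution of \eqref{e:core} with \eqref{e:class}, the function $a$ is continuous at $z=0$ by Taylor expansion. It is continuous at $z=\pm1$ because $uv$ decays exponentially, so that $v'/v$ has limits. Thus $a$ lies in
\[
\mathcal B=\{a\in C[-1,1]:a>0,\ |\log a|\le\tfrac1{12}\},\qquad\text{on which}\quad0.92\le a^{\pm1}\le1.087.
\]
The function $p=u'+v'+cv$ satisfies $p'=v$ and $p(\pm\infty)=P^\pm$. Hence $\rmd p/\rmd z=2M/a$, and
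\begin{equation}\label{e:pM}
M=\frac Q{\int a^{-1}\rmd z},\qquad p=\bar P+QX,\qquad X(z)=-1+\frac{2\int_{-1}^za^{-1}}{\int a^{-1}}.
\end{equation}

For $z\ge0$ we regard all quantities as functions of $w\in(0,1]$. With $W=Mu$, the equation for $v$ and the definition of $p$ become
\begin{equation}\label{e:w}
\tfrac12(w^2\sigma^2)_w=w+cw\sigma-Ww^2,\qquad W_w=\frac{(p^2)_w}{2w}-M^2+\frac{cM^2}\sigma.
\end{equation}
Integrate the first equation over $(0,w)$ and subtract $w^3$ times its integral over $(0,1)$. With $\Gamma(w,s)=\min(w,s)^3(1-\max(w,s)^3)$, an integration by parts gives
\[
(a^2-1)w^2(1-w)=2c\Big(\int_0^ws\sigma\,\rmd s-w^3\int_0^1s\sigma\,\rmd s\Big)+\frac23\int_0^1\Gamma\,W_s\,\rmd s.
\]
We insert the second equation, integrate the term with $p^2$ by parts, and use $\int_0^1\Gamma\,\rmd s=\frac34w^3(1-w)$. The result is
\begin{equation}\label{e:fix}
a^2=1-\calD p^2-\tfrac12M^2w+cK,\qquad K=K_1-K_2+K_3.
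\end{equation}
Here $\calD=\omega(\Ao-\Ai)$, with $\omega=(1+w+w^2)/3$ and the two averages
\[
\Ao h=\frac1{w^2}\int_0^w2sh\,\rmd s,\qquad\Ai h=\frac w{1-w^3}\int_w^1(s^{-2}+2s)h\,\rmd s.
\]
The nonnegative functions $K_i$ are
\[
K_1=3\omega\Ao\sigma,\qquad K_2=\frac{2w}{1-w}\int_w^1s\sigma\,\rmd s,\qquad K_3=\frac{2M^2}{3w^2(1-w)}\int_0^1\frac\Gamma\sigma\,\rmd s.
\]

The equation for $z\le0$ follows by the reflection $(z,p,c)\to(-z,-p,-c)$, and so do all estimates below. The right hand sides extend continuously to $w=0$ and $w=1$. They agree at $z=0$ precisely if
\begin{equation}\label{e:c}
c=I/K_0,\qquad I=\int4zwp^2\,\rmd z,\qquad K_0=\int\big(12z^2wa+4M^2w^3a^{-1}\big)\rmd z.
\end{equation}
Note that $K_0$ is the sum of the values of $K_1+K_3$ at $w=1$ from the two sides. For $a\in\mathcal B$ we define $M,p,c$ by \eqref{e:pM} and \eqref{e:c}, and denote the right hand side of \eqref{e:fix} by $F(a)\in C[-1,1]$.

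Conversely, each solution $a\in\mathcal B$ of $a^2=F(a)$ gives a solution of \eqref{e:core}. Define $v$ by \eqref{e:param}. On each side define $W$ by the second equation of \eqref{e:w}, with the constant chosen so that the right hand side of the first has integral zero over $(0,1)$. Reversing the above steps gives the first equation. At $w=1$ it reads
\begin{equation}\label{e:W0}
W_0:=W|_{z=0}=1+\tfrac12a(0)^2
\end{equation}
on both sides, so $u=W/M$ is continuous. Finally, $u'=p-v'-cv$ implies $u''=uv^2$ and $u'(\pm\infty)=P^\pm$.

\subsection{Contraction}
Let $\delta$ denote the derivative at $a\in\mathcal B$ in a direction with $\sup|\delta\log a|=\Delta$. Clearly $|\delta\log M|\le\Delta$. We write $\osc=\max-\min$.

\begin{lemma}\label{l:osc}
We have $\osc\delta X\le\Delta$ and $\osc\delta(p^2)\le(Q^2+2R)\Delta$.
\end{lemma}

\begin{proof}
Regard $\beta=-\delta\log a$ as a function of $X\in[-1,1]$, and let a bar denote the mean over this interval. Then $\delta X=\int_{-1}^X(\beta-\bar\beta)$. Two points $X_1<X_2$ cut $[-1,1]$ into intervals of lengths $l_1,l_2,l_3$. If $k$ takes the values $p_2-p_1$, $p_2$, $0$ on these intervals, then
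\[
p_2\,\delta X_2-p_1\,\delta X_1=\int_{-1}^1(k-\bar k)\beta\,\rmd X.
\]
The integrals of $2(k-\bar k)$ over the three intervals are
\[
l_1l_2\big(Q(1+l_3-l_1)-\bar P\big),\quad l_2\big(Q(l_1-l_3)(1-l_2)+\bar P(2-l_2)\big),\quad-l_2l_3\big(Q(1+l_1-l_3)+\bar P\big).
\]
They add up to zero, so $\int|k-\bar k|$ is the largest of their moduli.

The coefficients of $\bar P$ have modulus at most $1$, and those of $Q$ at most $\frac12$. Indeed, $2l_1\cdot l_2\cdot(3-2l_1-l_2)\le1$ by the inequality of the means, and likewise for $l_3$. The other cases are bounded by $\max_{[0,2]}l(2-l)|1-l|<\frac12$. Thus $\osc(p\,\delta X)\le(Q/2+|\bar P|)\Delta$, and $\delta(p^2)=2Qp\,\delta X$ gives the second claim. The same computation with $p$ replaced by $1$ gives the first.
\end{proof}

To bound $K$ we use three elementary facts. First, $\Ao z$ lies between $\Ao z^2=1-2w/3$ and its square root, which gives $1\le3\omega\Ao z\le\sqrt3$. Second, $K_2\le\frac43w\sqrt{1-w}\,\max a$. Third, $\Gamma\le w^2(1-w)(s+s^2+s^3)$, which gives $K_3\le\frac{232}{105}M^2\max a^{-1}$. On $\mathcal B$ we have $M^2\le0.2954\,Q^2$, and therefore
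\begin{equation}\label{e:K}
0.92\le K_1\le1.883,\qquad K_2\le0.558,\qquad K_3\le0.178,\qquad2.944\le K_0\le3.84.
\end{equation}
Moreover, $|\delta K|\le(K_1+K_2+3K_3)\Delta$ and $|\delta K_0|\le(K_0+4\cdot0.178)\Delta\le1.25K_0\Delta$. For $\kappa=K/K_0$ it follows that
\[
0<\kappa\le0.71,\qquad|\delta\kappa|\le1.9\,\Delta.
\]
The number $I$ is a difference of two averages of $p^2$, and it equals $\frac{32}{15}Q\bar P$ at $a\equiv1$. Lemma~\ref{l:osc} and integration along the path $a^t$, $0\le t\le1$, give
\begin{equation}\label{e:I}
|\delta I|\le(Q^2+2R)\Delta,\qquad|I|\le Q^2/12+2.3R.
\end{equation}

Now $F=1-\calD p^2+\kappa I-\frac12M^2w$. The functional $h\mapsto-\calD h+\kappa\int4zwh\,\rmd z$ is a signed measure of mass zero. Since $\omega\ge\kappa w^2$, its negative part has mass $\omega-\kappa w^2+\kappa\le1.12$. Thus
\begin{equation}\label{e:dF}
|\delta F|\le\big(1.12(Q^2+2R)+1.9|I|+M^2\big)\Delta\le(1.6\,Q^2+6.7R)\Delta\le0.56\,\Delta,
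\end{equation}
where the last step uses \eqref{e:quad}.

Next we evaluate $F$ at $a\equiv1$. Here $X=z$, $M=Q/2$ and $c\,(1+\frac87M^2)=\frac23Q\bar P$. Direct integration gives
\[
\calD z^2=\frac{-w\log w}{3(1-w)}\in[0,\tfrac13],\qquad K_1-K_2-3\calD z=\frac w{1-w}\int_w^1\frac{\sqrt{1-s}}{s^2}\,\rmd s\in[0,1].
\]
Hence $F(1)=1-Q^2(\calD z^2+w/8)+F_{\rm odd}$, where for $z\ge0$
\[
F_{\rm odd}=\tfrac23Q\bar P\,(K_1-K_2-3\calD z)+c\big(K_3-\tfrac87M^2(K_1-K_2)\big).
\]
This term vanishes at $z=0$, and $|F_{\rm odd}|\le\frac23(1+2.21M^2)R\le0.76R$. Together with \eqref{e:dF}, for all $a\in\mathcal B$ we obtain
\begin{equation}\label{e:range}
-0.6\,Q^2-1.32R\le F(a)-1\le0.134\,Q^2+1.32R.
\end{equation}
By \eqref{e:quad} this means $0.848\le F(a)\le1.092$.

Since $e^{-1/6}<0.847$, the map $\log a\mapsto\frac12\log F(a)$ preserves $\mathcal B$. By \eqref{e:dF} it is a contraction with constant $0.56/1.696<\frac13$. This proves existence and uniqueness. The map is analytic in $(\log a,P^-,P^+)$, so the fixed point and $c$ are analytic in $P^\pm$. By \eqref{e:range}, $a\to1$ as $P^\pm\to0$.

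From $\xi=\int_0^z2/(aw)$ we see that $v$ decays exponentially and that $|\partial_{P^\pm}v|\lesssim(1+|\xi|)v$, locally uniformly in $\Pi$. The other bounds in Hypothesis~\ref{h:main} follow by integrating $p'=v$, $(u+v)'=p-cv$ and $(v'+cv)'=v-uv^2$.

For later use, note that $a(0)^2\le1-\frac{11}{24}Q^2+0.134\,Q^2+0.56R\le1+0.24R$, and $R\le\frac1{16}$. With \eqref{e:quad}, \eqref{e:W0} and \eqref{e:I}, the solution therefore satisfies
\begin{equation}\label{e:apriori}
0.92\le a\le1.045,\qquad M\le0.2613,\qquad|c|\le0.051,\qquad1.42\le W_0\le1.51.
\end{equation}

\subsection{Sign and monotonicity of the velocity}
We differentiate with respect to $\bar P$ at fixed $Q$. Let $I_1=\int4zwX\,\rmd z$. Lemma~\ref{l:osc} and the monotonicity of $X$ give
\[
|I_1-\tfrac{16}{15}|\le\tfrac1{12},\qquad0\le\calD X\le\calD z+\tfrac1{12}\le0.67.
\]
At fixed $a$ we have $\partial_{\bar P}F=2Q(\kappa I_1-\calD X)$, which has modulus at most $1.64\,Q$. Let $\Delta=\sup|\partial_{\bar P}\log a|$ for the fixed point. Differentiating $a^2=F$ gives $1.696\,\Delta\le1.64\,Q+0.56\,\Delta$, so $\Delta\le1.45\,Q$. Differentiating \eqref{e:c}, and using \eqref{e:I} and \eqref{e:quad}, we find
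\[
|K_0\,\partial_{\bar P}c-2QI_1|\le\big(Q^2+2R+1.25|I|\big)\Delta\le0.4\,\Delta\le0.58\,Q.
\]
Hence $1.38\,Q\le K_0\,\partial_{\bar P}c\le2.88\,Q$. By \eqref{e:K} this implies $Q/3\le\partial_{\bar P}c\le Q$, which is item 1 of Theorem~\ref{t:core}.

By uniqueness and reflection symmetry, $c=0$ at $\bar P=0$. Integrating in $\bar P$ and using $(P^+)^2-(P^-)^2=4Q\bar P$ gives item 2.

\section{Stability of the travelling solutions}\label{s:stab}
We complete the proof of Theorem~\ref{t:core} by verifying (S3) and (S2).

The solution of $\partial_t\psi=\psi''-v^2\psi$ with initial value $1$ decreases in time to a nonnegative steady state. This state is convex and bounded, hence constant, hence zero. Comparison with multiples of this solution, started at times tending to $-\infty$, proves (S3).

For (S2), let $\psi$ be the bounded solution of $\psi''-v^2\psi=2uv\phi$, and define for real $\phi\in H^2(\R)$
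\[
\calQ(\phi)=\langle\phi''+c\phi'-\phi+2uv\phi+v^2\psi,\phi\rangle.
\]
A solution of the problem in (S2) satisfies $\mathrm{Re}\,\lambda\,\|\phi\|_2^2=\calQ(\mathrm{Re}\,\phi)+\calQ(\mathrm{Im}\,\phi)$. So (S2) is a consequence of the following lemma.

\begin{lemma}\label{l:form}
If $\phi\ne0$ and $\langle\phi,v'\rangle=0$, then $\calQ(\phi)<0$.
\end{lemma}

\begin{proof}
Let $b=1/a\in[0.956,1.087]$ and $\phi=vY$. In this proof, integrals are in $z$ unless indicated otherwise, and $\|h\|^2=\int wh^2$. The constraint reads $\int zwY=0$. Using $v''/v=1-uv+c\sigma$ we find
\begin{equation}\label{e:form}
M^{-2}\calQ=-\tfrac12\int aw^3Y_z^2+2\int bWw^2Y^2+2c\int zwY^2+M^{-2}\langle v^2\psi,\phi\rangle.
\end{equation}

\emph{Bounds for $W$.} We have $u(0)>0$. If $u$ had a zero, it would be negative and concave beyond it, which contradicts $P^-\le0\le P^+$. So $u$ is positive and convex, and $|u'|\le\frac12$. Let $\ell=2\operatorname{artanh}|z|$. Then $|\xi|\le1.087\,\ell$ and $\ell\sqrt w=\ell\sech(\ell/2)\le\min(2|z|,\frac43)$. With \eqref{e:apriori} this gives
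\begin{equation}\label{e:W}
\sqrt w\,|W-W_0|\le\min(0.286|z|,\,0.191).
\end{equation}

\emph{The nonlocal term.} The form $\calG(h_1,h_2)=\langle h_1,(v^2-\partial_{\xi\xi})^{-1}h_2\rangle$, defined by means of bounded solutions, is symmetric and nonnegative. It satisfies $\calG(v^2,h)=\int h\,\rmd\xi$. Let $h^\circ=h-v^2\int h\,\rmd\xi/\int v^2\rmd\xi$, and put $h_1=v^2\phi$, $h_2=uv\phi$. Then
\[
\langle v^2\psi,\phi\rangle=-2\calG(h_1,h_2)=-4M^2\,\frac{\int bw^2Y\int bWwY}{\int bw}-2\calG(h_1^\circ,h_2^\circ).
\]
For any $t>0$ the last term is at most $\frac12\calG(h^\circ,h^\circ)$, where $h=th_1-h_2/t$. We take $t^2=1.9/M^2$, so that
\[
h\,\rmd\xi=\tilde h\,\rmd z,\qquad\tilde h=\frac{2M^2}{\sqrt{1.9}}\,bw(1.9w-W)Y.
\]
Let $q=(v^2-\partial_{\xi\xi})^{-1}h^\circ$, and let $\bar q$ be its mean in $z$. The first nonzero Legendre eigenvalue is $2$, so
\[
\int\tilde h^\circ(q-\bar q)=\calG(h^\circ,h^\circ)\ge\tfrac12\int awq_z^2\ge0.92\int(q-\bar q)^2,
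\]
where $\tilde h^\circ=\tilde h-bw\int\tilde h/\int bw$. Hence $\calG(h^\circ,h^\circ)\le\int(\tilde h^\circ)^2/0.92$.

The projection $\tilde h\mapsto\tilde h^\circ$ on $L^2(-1,1)$ has the same norm as its complement of rank one. The square of this norm is $2\int b^2w^2/(\int bw)^2\le\frac65(1.087/0.956)^2\le1.56$. Moreover, $\sqrt w\,|W-1.9w|\le0.52+0.191$ by \eqref{e:apriori} and \eqref{e:W}. Altogether,
\begin{equation}\label{e:rest}
-2M^{-2}\calG(h_1^\circ,h_2^\circ)\le\frac{2\cdot1.56}{1.9\cdot0.92}\,(0.2613\cdot1.087\cdot0.711)^2\|Y\|^2\le0.073\|Y\|^2.
\end{equation}

\emph{Splitting off the amplitude.} Write $Y=Y_0+\zeta$ with constant $Y_0$ and $\int bw^2\zeta=0$. Then also $\int zw\zeta=0$. With $\bar w=\int bw^2/\int bw$, \eqref{e:form} and \eqref{e:rest} give
\begin{equation}\label{e:split}
M^{-2}\calQ\le\calQ_1(\zeta)+4Y_0\int bWw(w-\bar w)\zeta-2JY_0^2+0.073\|Y\|^2.
\end{equation}
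Here $\calQ_1$ consists of the first three terms of \eqref{e:form}, and $J=2\bar w\int bWw-\int bWw^2$.

Multiplying the equation for $v$ by $1$ and by $v$ and integrating yields
\[
\int bWw=\int b,\qquad\int bWw^2=\int bw+\int az^2w.
\]
We also have $\int w(w-\frac45)=0$, $\|w-\frac45\|^2=\frac{32}{525}$ and $\int(w-\frac45)^2=\frac{16}{75}$. Since $|b-1.0215|\le0.0655$, the Cauchy-Schwarz inequality gives $|\bar w-\frac45|\le0.015$. Using \eqref{e:W} in the second line, we obtain
\begin{equation}\label{e:J}
\begin{gathered}
J=\int b(2\bar w-w)-\int az^2w\ge1.44,\\
\|bW(w-\bar w)\|\le1.087\,(1.51\cdot0.248+0.191\cdot0.484)\le0.51.
\end{gathered}
\end{equation}

\emph{The local terms.} The P\"oschl-Teller operator $\partial_{xx}-1+3\sech^2(x/2)$ has the simple eigenvalues $\frac54$ and $0$, and the rest of its spectrum lies in $(-\infty,-\frac34]$. For $z=\tanh(x/2)$, its quadratic form at $w\zeta$ is $-\frac12\int w^3\zeta_z^2+3\int w^2\zeta^2$, and the squared $L^2(\R)$-norm of $w\zeta$ is $2\|\zeta\|^2$. The two eigenfunctions correspond to $\zeta=\sqrt w$ and $\zeta=z$.

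In the scalar product of $\|\cdot\|$, our $\zeta$ is orthogonal to $z$ and to $bw$. The angles that $w$ forms with $bw$, $\sqrt w$ and $1$ have sines at most $0.0642$, $0.1082$ and $0.259$. The first bound follows from the range of $b$. The other two follow from $\int w=\frac43$, $\int w^2=\frac{16}{15}$, $\int w^{5/2}=\frac{5\pi}{16}$ and $\int w^3=\frac{32}{35}$. Hence the component of $\zeta$ along $\sqrt w$ has squared norm at most $0.03\|\zeta\|^2$, and $|\int w\zeta|\le0.38\|\zeta\|$. It follows that
\begin{equation}\label{e:gap}
\tfrac12\int w^3\zeta_z^2\ge\int(3w+1.38)w\zeta^2,\qquad\|Y\|^2\le\|\zeta\|^2+0.76|Y_0|\|\zeta\|+\tfrac43Y_0^2.
\end{equation}
By \eqref{e:W}, and by maximising a quadratic form in the unit vector $(\sqrt w,|z|)$,
\[
2bWw-0.92\cdot3w\le0.523w+0.622|z|\sqrt w\le0.668.
\]
Therefore $\calQ_1(\zeta)\le(0.668+0.102-0.92\cdot1.38)\|\zeta\|^2\le-0.499\|\zeta\|^2$. Inserting this, \eqref{e:J} and \eqref{e:gap} into \eqref{e:split} gives
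\[
M^{-2}\calQ\le-0.42\|\zeta\|^2+2.1|Y_0|\|\zeta\|-2.78\,Y_0^2.
\]
The right hand side is negative definite, because $2.1^2<4\cdot0.42\cdot2.78$.
\end{proof}

\section{Gradient structure of first order pulse motion}\label{s:grad}
It remains to prove Theorem~\ref{t:global}. Let $\Omega$ be the set of configurations with $P(d_j)<\frac12$ for all $j$. By \eqref{e:slopes} and Theorem~\ref{t:core}, Hypothesis~\ref{h:main}, (S2) and (S3) hold on $\Omega$. So does (S1), since the outer operator is $\partial_{xx}-\mu$.

\subsection{Reduced dynamics}
With $\nu_j=\nu(P_j^-,P_j^+)$, Theorem~\ref{t:core} gives
\[
\frac{\rmd}{\rmd\tau}r_j=\nu_j\big(P(d_j)^2-P(d_{j-1})^2\big)=-\nu_j\,\partial_{r_j}\mathcal E.
\]
This is a gradient flow for the metric $\sum_j\nu_j^{-1}\rmd r_j^2$. The distances obey the closed system
\begin{equation}\label{e:gaps}
\frac{\rmd}{\rmd\tau}d_j=\Phi_j(d):=\nu_{j+1}\big(P(d_{j+1})^2-P(d_j)^2\big)-\nu_j\big(P(d_j)^2-P(d_{j-1})^2\big).
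\end{equation}
Since $P$ increases, the largest distance does not increase and the smallest does not decrease. The solution therefore stays in the set $\Omega_0\subset\Omega$ on which all distances lie between their initial extremes. This set is compact up to translation, so the solution is global.

On this range of distances $(P^2)'$ lies between positive constants. Let $\mathcal E_*$ be the value of $\mathcal E$ at equal spacing. Since $\sum_jd_j=L$, the difference $\mathcal E-\mathcal E_*$ is comparable to $\sum_j(d_j-L/N)^2$. The discrete Poincar\'e inequality then gives
\[
\mathcal E-\mathcal E_*\lesssim\sum_j(d_j-d_{j-1})^2\lesssim|\nabla\mathcal E|^2\le-12\frac{\rmd}{\rmd\tau}\mathcal E.
\]
This proves exponential convergence, and thus item 1.

\subsection{Dynamics of the full system}
We apply Theorem~\ref{t:valid} with the set $\Omega_0$; its constants are invariant under translation. As long as $r(t)$ is within $\delta_0$ of $\Omega_0$, the distances, written as functions of $\tau$, satisfy
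\[
\frac{\rmd}{\rmd\tau}d=\Phi(d)+\calO(\delta e^{-\eta\tau/\eps}+\eps),\qquad d(0)=d^0(0)+\calO(\eps).
\]
At equal spacing, the derivative of $\Phi$ is a positive multiple of the periodic second difference matrix. This matrix is symmetric and negative definite on vectors of sum zero. Hence there are $k>0$ and a ball about equal spacing in $\{\sum_jd_j=L\}$ on which
\[
\big(\Phi(d)-\Phi(\tilde d)\big)\cdot(d-\tilde d)\le-k|d-\tilde d|^2.
\]

Choose $T$ such that $d^0(\tau)$ lies in the concentric ball of half the radius for $\tau\ge T$. On $[0,T]$ we have $d-d^0=\calO(\eps)$ by Theorem~\ref{t:valid}. Afterwards, as long as $d$ stays in the ball,
\[
\frac{\rmd}{\rmd\tau}|d-d^0|\le-k|d-d^0|+\calO(\eps).
\]
So the bound $\calO(\eps)$ persists. For small $\eps$ it prevents $d$ from leaving the ball, and $r$ from leaving the $\delta_0$-neighbourhood of $\Omega_0$. Both this bound and \eqref{e:est} therefore hold for all time, which proves item 2.\qed

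\end{document}
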